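\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sg}[1]{^{\langle #1\rangle}}

\begin{document}

\title{\sl Heat Smoothing and Bernstein--Markov Inequalities\\ for Matrix-Valued Functions on the Discrete Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendel and Naor asked whether $\|\Delta f\|_p\ge ck\|f\|_p$ for vector-valued functions on the discrete cube whose Walsh spectrum lies in degrees at least $k$. We show that for values in the Schatten class $S_p$, $2<p<\infty$, the optimal power of $k$ is $1$. More precisely, the inequality holds with $k/\log^2k$ in place of $k$, and with $k/\log k$ when $p=4$. For functions of degree at most $d$ we prove $\|\Delta f\|_p\le C_p\,d^{1+1/p}\log^2 d\,\|f\|_p$. This lowers the known exponent for every real $p>3$, even for scalar functions. The results apply to qubits, to Clifford algebras and to subordinated semigroups. We do not obtain the conjectured linear bounds.
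\end{abstract}

\noindent{\bf Key words:} Heat smoothing, Tail space, Bernstein--Markov inequality, Schatten class, Depolarizing semigroup, Subordination.

\medskip
\noindent{\bf AMS 2020:} 42C10, 41A17, 46L52, 47D07.

\section{Introduction and main results}\label{intro}

Let $\Omega=\{-1,1\}^n$ carry the uniform probability measure. We consider functions $f:\Omega\to M_N(\C)$ and set
$$
\tau(f)=\E\,\tfrac1N\Tr f(x),\qquad \|f\|_p=\tau(|f|^p)^{1/p},\qquad \langle f,g\rangle=\tau(g^*f),
$$
where $|f|^2=f^*f$. The space with norm $\|\cdot\|_p$ is denoted by $L_p$. Up to normalization it is $L_p(\Omega;S_p^N)$, and $N=1$ is the scalar case. H\"older's inequality and complex interpolation hold for these spaces, see \cite{PX}.

Every $f$ has a Walsh expansion $f=\sum_{I\subset\{1,\dots,n\}}\hat f(I)x_I$, with $x_I=\prod_{i\in I}x_i$. The Laplacian and the heat semigroup are given by
$$
\Delta x_I=|I|\,x_I,\qquad P_t=e^{-t\Delta}.
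$$
For $t\ge0$, $P_t$ is an average of translations, hence a contraction on every $L_p$. We write $\cP_d$ for the functions with $\hat f(I)=0$ whenever $|I|>d$, and $\Pi_d$ for the orthogonal projection onto $\cP_d$. The {\it tail space} $\cT_k$ consists of the functions with $\hat f(I)=0$ whenever $|I|<k$.

We say that {\it heat smoothing holds in $L_p$ on $\cT_k$ with rate} $\lambda>0$ if
\begin{equation}\label{hs}
\|P_tf\|_p\le e^{-\lambda t}\|f\|_p,\qquad f\in\cT_k,\ t\ge0 .
\end{equation}
Since $f=\int_0^\infty P_t\Delta f\,dt$ on $\cT_k$ for $k\ge1$, this implies
\begin{equation}\label{gen}
\|\Delta f\|_p\ge\lambda\|f\|_p,\qquad f\in\cT_k .
\end{equation}
A {\it Bernstein--Markov inequality} is a bound in the opposite direction on $\cP_d$. Throughout, $C_p$ and $c_p$ are positive constants that depend only on $p$, and $C$, $c$ are absolute. In particular they never depend on $n$ or $N$. We put $\ell(k)=1+\log k$.

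\medskip
We briefly recall what is known. Mendel and Naor \cite{MN} proved (\ref{gen}) with $\lambda=ck^\delta$, for some $0<\delta<1$, when $f$ takes values in a $K$-convex Banach space such as $S_p$. They asked whether $\delta=1$ is possible. For scalar functions the situation is as follows.
\begin{enumerate}
\item The linear rate holds for $k=1$, and for functions with values in $\{-1,0,1\}$ \cite{HMO}.
\item It fails for every $1<p<2$ \cite{HI}.
\item For $p>2$, Cortooms \cite{Co} obtained the rate $c_pk/\ell(k)^2$.
\end{enumerate}
In the Bernstein--Markov direction, Eskenazis and Ivanisvili \cite[Theorem 14]{EI}, together with \cite{IN}, proved for scalar $f\in\cP_d$ and $1<q<\infty$ that
\begin{equation}\label{EI}
\|\Delta f\|_q\le10\,d^{\,1+\frac2\pi\arcsin|1-2/q|}\,\|f\|_q .
\end{equation}
This exponent tends to $2$ as $q\to\infty$. In Gauss space the linear bound is now known for $q\ge2$, see \cite{CCLZ} and the discussion in \cite{HI}. Other continuous product measures are treated in \cite{Ko}. For matrix-valued functions, all the earlier bounds that we know lose a fixed power of $k$ or of $d$ when $p\ne2$.

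We now state the main results.

\begin{theorem}\label{main1}
Let $2<p<\infty$ and $k\ge1$. For matrix-valued functions, heat smoothing holds in $L_p$ on $\cT_k$ with rate $c_p\,k/\ell(k)^2$.
\end{theorem}

The rate cannot exceed $k$, as a Walsh function of degree $k$ shows. So Theorem \ref{main1} determines the optimal power of $k$ for $L_p(\Omega;S_p)$. For $p=4$ a different argument saves one logarithm.

\begin{theorem}\label{main2}
Let $k\ge1$. For matrix-valued functions, heat smoothing holds in $L_4$ on $\cT_k$ with rate $c\,k/\ell(k)$.
\end{theorem}

The third result concerns functions of low degree.

\begin{theorem}\label{main3}
Let $2<p<\infty$, $d\ge1$, and let $\delta_p\le1$ be the distance from $p$ to the set of even integers.
\begin{enumerate}
\item For every matrix-valued $f\in\cP_d$,
$$
\|\Delta f\|_p\le C_p\,d^{\,1+\delta_p/p}\,\ell(d)^2\,\|f\|_p .
$$
\item For every scalar $f\in\cP_d$,
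$$
\|\Delta f\|_p\le C_p\,d^{\,1+\frac2\pi\arcsin(\delta_p/p)}\,\ell(d)^2\,\|f\|_p .
$$
\end{enumerate}
\end{theorem}

The exponent in (ii) is smaller than the one in (\ref{EI}) for every $p>3$, and it tends to $1$ as $p\to\infty$. For $2<p\le3$ there is no gain.

These theorems fall short of the linear bounds. Theorems \ref{main1} and \ref{main2} leave a logarithmic gap. Theorem \ref{main3} leaves a power gap when $p$ is not an even integer. What we claim as our contribution is the matrix-valued theory, together with the non-even exponents in Theorem \ref{main3}(ii). For $N=1$, Theorem \ref{main1} is the result of Cortooms. We know his paper only through its statement in \cite{HI}, so the two proofs may have ideas in common.

Several ingredients are classical. These are the trace form of the Stroock--Varopoulos inequality, which goes back to Gross \cite{Gr}, Stein's analyticity theorem \cite{St} and its use for polynomials as in \cite{MN,EI}, and Ingham's cutoff functions \cite{In}. The convexity argument for Theorem \ref{main2} is in the spirit of Poon's parabolic frequency function \cite{Po}.

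\medskip
The paper is organized as follows. Section \ref{proofs} contains the proofs. In Section \ref{energy} we collect three preliminary lemmas. In Section \ref{product} we show that sharp spectral cutoffs act boundedly on a product when one factor has low degree. Sections \ref{proof1}, \ref{proof2} and \ref{proof3} prove the three theorems. Section \ref{subord} transfers them to Bernstein functions of $\Delta$, and Section \ref{examples} gives examples.

\section{Proof of the main theorems}\label{proofs}

The Hermitian-valued function $\left(\begin{smallmatrix}0&f\\ f^*&0\end{smallmatrix}\right)$ has the same $L_p$ norms and the same Walsh spectrum as $f$. This construction commutes with real functions of $\Delta$. We may therefore assume that $f$ is Hermitian-valued whenever this is convenient.

\subsection{Energy, semigroup decay and complex times}\label{energy}

Put $\cE(f,g)=\langle\Delta f,g\rangle$ and $\cE(f)=\cE(f,f)$. For real $s$ and $\alpha>0$, let $s\sg\alpha=\operatorname{sgn}(s)|s|^\alpha$. We use the same notation for Hermitian matrices.

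\begin{lemma}\label{SV}
Let $1<q<\infty$ and let $f$ be Hermitian-valued. Let $A=\Delta$, or $A=I-P_t$ with $t\ge0$. Then
$$
c_q\,\langle Af\sg{q/2},f\sg{q/2}\rangle\le\langle Af,f\sg{q-1}\rangle\le C_q\,\langle Af\sg{q/2},f\sg{q/2}\rangle .
$$
Moreover,
\begin{equation}\label{ampl}
\cE(|f|^{q/2})\le\cE(f\sg{q/2})\le C_q\,\|\Delta f\|_q\,\|f\|_q^{q-1}.
\end{equation}
\end{lemma}

\begin{proof}
In both cases there are weights $w(x,y)\ge0$ such that, for Hermitian-valued $g$ and $h$,
$$
\langle Ag,h\rangle=\sum_{x,y}w(x,y)\Tr\big[(g(x)-g(y))(h(x)-h(y))\big].
$$
Let $X,Y$ be Hermitian matrices with spectral projections $E_s$ and $E'_{s'}$. For real functions $a$ and $b$,
$$
\Tr\big[(a(X)-a(Y))(b(X)-b(Y))\big]=\sum_{s,s'}(a(s)-a(s'))(b(s)-b(s'))\Tr(E_sE'_{s'}),
$$
and $\Tr(E_sE'_{s'})\ge0$. So it is enough to compare real numbers. Both
$$
(s-s')(s\sg{q-1}-s'\sg{q-1})\qquad\text{and}\qquad(s\sg{q/2}-s'\sg{q/2})^2
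$$
are comparable to $(s-s')^2(|s|+|s'|)^{q-2}$, with constants depending only on $q$. This gives the first assertion. The first inequality in (\ref{ampl}) follows from $\big||s|^{q/2}-|s'|^{q/2}\big|\le|s\sg{q/2}-s'\sg{q/2}|$. The second follows from the first assertion and H\"older's inequality.
\end{proof}

The next lemma shows that contraction by a single time average already gives (\ref{hs}).

\begin{lemma}\label{decay}
Let $1<p<\infty$, and let $\mu$ be a probability measure on $[0,\infty)$ with mean $t_0\in(0,\infty)$. Assume that
$$
\Big\|\int P_sf\,d\mu(s)\Big\|_p\le\tfrac45\,\|f\|_p
$$
for all matrix-valued $f\in\cT_k$. Then (\ref{hs}) holds with rate $c_p/t_0$.
\end{lemma}

\begin{proof}
Let $f\in\cT_k$ be Hermitian-valued and set $F=f\sg{p/2}$. We use H\"older's inequality, then Lemma \ref{SV}, then $1-e^{-s\lambda}\le s\lambda$, and Lemma \ref{SV} again:
\begin{align*}
\tfrac15\|f\|_p^p&\le\int\langle(I-P_s)f,f\sg{p-1}\rangle\,d\mu(s)
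\le C_p\int\langle(I-P_s)F,F\rangle\,d\mu(s)\\
&\le C_p\,t_0\,\cE(F)\le C_p'\,t_0\,\cE(f,f\sg{p-1}).
\end{align*}
Apply this to $f_t=P_tf\in\cT_k$. Since $\frac d{dt}\|f_t\|_p^p=-p\,\cE(f_t,f_t\sg{p-1})$, Gronwall's lemma concludes the proof.
\end{proof}

The operator $P_z$ is defined for every $z\in\C$. It is a contraction on $L_2$ when $\operatorname{Re}z\ge0$, and on $L_1$ and $L_\infty$ when $z\ge0$. Stein's interpolation argument \cite[Chapter III]{St} therefore gives, for $1<q<\infty$,
\begin{equation}\label{sector}
\|P_zf\|_q\le\|f\|_q\qquad\text{if}\quad|\arg z|\le\omega_q:=\tfrac\pi2\big(1-|1-2/q|\big).
\end{equation}
We need two standard consequences.

\begin{lemma}\label{apriori}
\begin{enumerate}
\item If $f\in\cT_k$, then $\|P_5f\|_4\le e^{-k}\|f\|_4$.
\item If $f\in\cP_d$ and $1<q<\infty$, then $\|\Delta f\|_q\le C_q\,d^{\,1+|1-2/q|}\|f\|_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
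Consider the vector-valued polynomial $w\mapsto w^\Delta f$, which equals $P_zf$ at $w=e^{-z}$.

(i) Since $\omega_4=\pi/4$, its $L_4$ norm is at most $\|f\|_4$ on the disc $|w|\le e^{-\pi}$. It vanishes to order $k$ at $0$. The Schwarz lemma gives $\|P_5f\|_4\le e^{-(5-\pi)k}\|f\|_4$.

(ii) Let $\|f\|_q=1$. The polynomial has degree at most $d$ and norm at most $1$ on $[0,1]$. By the Bernstein--Walsh inequality, $\log\|P_zf\|_q\le Cd$ for $|z|\le1$.

Put $\gamma=2(\pi-\omega_q)/\pi=1+|1-2/q|$. The map $\zeta=(-z)^{1/\gamma}$ sends the part of the unit disc outside the sector in (\ref{sector}) onto the right half-disc. There the harmonic measure of the semicircle is $\frac4\pi\operatorname{Re}\arctan\zeta$, which is at most $2|\zeta|$ for $|\zeta|\le1/2$. The function $\log\|P_zf\|_q$ is subharmonic, and it is non-positive in the sector. Hence
$$
\log\|P_zf\|_q\le2Cd\,|z|^{1/\gamma},\qquad|z|\le2^{-\gamma}.
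$$
Cauchy's formula for the derivative at $0$, on the circle $|z|=(2d)^{-\gamma}$, gives the result.
\end{proof}

\subsection{Spectral cutoffs applied to a product}\label{product}

Let $\partial_Sx_I=x_{I\setminus S}$ if $S\subset I$, and $\partial_Sx_I=0$ otherwise. For all matrix-valued $u,v$ and all $z\in\C\setminus\{0\}$,
\begin{equation}\label{wick}
z^\Delta(uv)=\sum_S(1-z^2)^{|S|}\,(z^\Delta\partial_Su)\,(z^\Delta\partial_Sv).
\end{equation}
By bilinearity it is enough to check this for $u=Ax_I$ and $v=Bx_J$. The right-hand side is then
$$
z^{|I\triangle J|}AB\,x_{I\triangle J}\sum_{S\subset I\cap J}(1-z^2)^{|S|}(z^2)^{|I\cap J|-|S|}=z^{|I\triangle J|}AB\,x_{I\triangle J},
$$
as required. Note that the order of the two factors is never changed.

In the rest of this section and in Sections \ref{proof1} and \ref{proof3}, we fix $2<p<\infty$ and put
$$
p'=\frac p{p-1},\qquad r=\frac{2p}{p-2},\qquad\text{so that}\qquad\frac1{p'}=\frac12+\frac1r .
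$$
We also write $\theta_*=\min(|\theta|,1)$ for $\theta\in\R$.

\begin{lemma}\label{bilinear}
Let $0\le D\le K$ be integers. Let $\psi(\lambda)=\int_\R e^{i\theta\lambda}h(\theta)\,d\theta$ with $h$ integrable, and assume that $\psi(\lambda)=0$ for $\lambda>2K$. Set
$$
B=\int_\R|h(\theta)|\,e^{4\sqrt{DK}\,\theta_*}\,d\theta .
$$
Then for all $u\in\cP_D$ and all $v$,
$$
\|\psi(\Delta)(uv)\|_{p'}\le B\,\|u\|_2\,\|v\|_r .
$$
\end{lemma}

\begin{proof}
Fix $u$ and consider the linear map $Tv=\psi(\Delta)(uv)$. Since $|\psi|\le B$, we have
$$
\|Tv\|_2\le B\,\|u\|_2\,\|v\|_\infty .
$$

We now bound $T$ from $L_2$ to $L_1$. If $|I|\le D$ and $|J|>4K$, then $|I\triangle J|>2K$. Hence $Tv=Tv_0$, where $v_0=\Pi_{4K}v$. For every $j\ge0$,
$$
\sum_{|S|=j}\|\partial_Su\|_2^2\le\frac{D^j}{j!}\|u\|_2^2,\qquad\sum_{|S|=j}\|\partial_Sv_0\|_2^2\le\frac{(4K)^j}{j!}\|v\|_2^2 .
$$
Take $z=e^{i\theta}$ in (\ref{wick}). Then $z^\Delta$ is an isometry of $L_2$ and $|1-z^2|\le2\theta_*$. By the H\"older and Cauchy--Schwarz inequalities,
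$$
\|e^{i\theta\Delta}(uv_0)\|_1\le\sum_{j\ge0}(2\theta_*)^j\,\frac{(4DK)^{j/2}}{j!}\,\|u\|_2\|v\|_2=e^{4\sqrt{DK}\,\theta_*}\|u\|_2\|v\|_2 .
$$
Integrating against $h$ gives $\|Tv\|_1\le B\|u\|_2\|v\|_2$. Interpolation between the two bounds proves the lemma.
\end{proof}

We next construct the cutoffs. For an integer $K\ge1$ put $a_K=K/(8\ell(K))$, which is non-decreasing in $K$. Let $\rho_K$ be the density of a sum of $K+2$ independent random variables: two are uniform on $[-K/16,K/16]$, and the others are uniform on $[-a_K/j,a_K/j]$ for $j=1,\dots,K$. Then $\rho_K$ is even and supported in $[-K/4,K/4]$. Its Fourier transform satisfies
$$
|\hat\rho_K(\theta)|\le\min\Big(1,\frac{16}{K|\theta|}\Big)^2\prod_{j=1}^K\min\Big(1,\frac j{a_K|\theta|}\Big).
$$
Each factor with $j\le a_K\theta_*/e$ is at most $1/e$. So the last product is at most $e^{1-a_K\theta_*/e}$, and
\begin{equation}\label{ingham}
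\int_\R|\hat\rho_K(\theta)|\,e^{a_K\theta_*/e}\,d\theta\le\frac{64e}K .
\end{equation}
With $J_K=[-3K/4,3K/4]$, define the real functions
$$
\varphi_K=\mathbf 1_{J_K}*\rho_K,\qquad\chi_K=(\lambda\mathbf 1_{J_K})*\rho_K,\qquad\psi_K(\lambda)=\frac{\varphi_{2K}(\lambda)-\varphi_K(\lambda)}\lambda,
$$
where $\psi_K(0)=0$. On $[-K/2,K/2]$ we have $\varphi_K=1$ and $\chi_K(\lambda)=\lambda$. Both functions vanish for $|\lambda|\ge K$. Consequently,
\begin{equation}\label{telescope}
\sum_{j\ge0}\lambda\,\psi_{2^jk}(\lambda)=1-\varphi_k(\lambda)=1,\qquad\lambda\ge k .
\end{equation}

\begin{proposition}\label{key}
Let $c_0=(32e)^{-2}$. Let $K\ge1$ and $D\ge0$ be integers with $D\le c_0K/\ell(K)^2$. Then for all $u\in\cP_D$ and all $v$,
$$
\|\chi_K(\Delta)(uv)\|_{p'}\le CK\,\|u\|_2\|v\|_r,\qquad\|\psi_K(\Delta)(uv)\|_{p'}\le\frac CK\,\|u\|_2\|v\|_r .
$$
\end{proposition}

\begin{proof}
The assumption on $D$ gives $4\sqrt{DK}\le a_K/e\le a_{2K}/e$. We estimate the constant $B$ of Lemma \ref{bilinear} in each case.

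By Fourier inversion, $\chi_K$ is represented by a function $h$ with $|h|\le K^2|\hat\rho_K|$. So $B\le CK$ by (\ref{ingham}).

Similarly, $\varphi_K$ is represented by
$$
h_K(\theta)=\frac{\sin(3K\theta/4)}{\pi\theta}\,\hat\rho_K(\theta),\qquad\text{and}\qquad\int h_K=\varphi_K(0)=1 .
$$
Therefore $\int(h_{2K}-h_K)=0$, and
$$
\psi_K(\lambda)=\int_\R\Big(i\int_0^\theta e^{i\sigma\lambda}\,d\sigma\Big)(h_{2K}-h_K)(\theta)\,d\theta .
$$
In the inner integral $\sigma_*\le\theta_*$. By Fubini's theorem, $\psi_K$ has a representation with
$$
B\le\int_\R|\theta|\,\big(|h_{2K}|+|h_K|\big)\,e^{4\sqrt{DK}\,\theta_*}\,d\theta .
$$
Since $|\theta h_K|\le|\hat\rho_K|$, inequality (\ref{ingham}) for $K$ and for $2K$ gives $B\le C/K$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{proof1}

We first prove (\ref{gen}). Let $f\in\cT_k$ be Hermitian-valued with $\|f\|_p=1$. Set
$$
F=f\sg{p/2},\qquad v=|f|^{p/2-1},\qquad D=\lfloor c_0k/\ell(k)^2\rfloor,\qquad u=\Pi_DF .
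$$
Then $fv=F$ and $\|F\|_2=\|v\|_r=1$. By the cyclicity of the trace,
$$
\langle f,uv\rangle=\tau(u^*fv)=\langle F,u\rangle=\|u\|_2^2 .
$$
If $D\ge1$ then $k>e$, and $K/\ell(K)^2$ increases on $[e,\infty)$. So in every case Proposition \ref{key} applies to this $D$ and to each $K=2^jk$. By (\ref{telescope}) and $\|u\|_2\le1$,
$$
\|u\|_2^2=\sum_{j\ge0}\big\langle\Delta f,\psi_{2^jk}(\Delta)(uv)\big\rangle\le\frac Ck\,\|\Delta f\|_p .
$$
On the other hand, by (\ref{ampl}),
$$
\|F-u\|_2^2\le\frac{\cE(F)}{D+1}\le\frac{C_p\,\ell(k)^2}k\,\|\Delta f\|_p .
$$
The two left-hand sides add up to $1$. This proves (\ref{gen}) with $\lambda=c_pk/\ell(k)^2$, for Hermitian-valued $f$ and hence for all $f\in\cT_k$.

Now let $\mu$ be the exponential law with mean $t_0=4/\lambda$. For $f\in\cT_k$ put
$$
g=\int P_sf\,d\mu(s)=(I+t_0\Delta)^{-1}f\in\cT_k .
$$
Then $t_0\Delta g=f-g$, so
$$
4\|g\|_p\le t_0\|\Delta g\|_p\le2\|f\|_p .
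$$
Lemma \ref{decay} completes the proof. \qed

\subsection{Proof of Theorem \ref{main2}}\label{proof2}

Let $f\ne0$ and define $U(t,s)=P_s\big(|P_tf|^2\big)$. Apply (\ref{wick}) with $z=e^{-s}$, $u=(P_tf)^*$ and $v=P_tf$. Since $P_s\partial_S=e^{s|S|}\partial_SP_s$, we obtain
\begin{equation}\label{poon}
U(t,s)=\sum_S(e^{2s}-1)^{|S|}\,|\partial_SP_{t+s}f|^2 .
\end{equation}
For $s\geq0$ every term is positive semidefinite. The next lemma says that a norm of $U$ is almost log-convex along rays on which $s$ is much larger than $t$.

\begin{lemma}\label{convex}
Let $\kappa>0$ and $\Phi(t)=\|U(t,\kappa t)\|_2^2$. Then for $t>0$,
$$
\Phi'(t)\le0\qquad\text{and}\qquad(\log\Phi)''(t)\ge\frac{(\log\Phi)'(t)}{\kappa t}.
$$
\end{lemma}

\begin{proof}
Fix $t>0$, and put $s=\kappa t$ and $\sigma=\kappa+1$. For small real $\varepsilon$ let $V(\varepsilon)=U(t+\varepsilon,s-\varepsilon)$. Then
$$
\Phi(t+\varepsilon)=\|P_{\sigma\varepsilon}V(\varepsilon)\|_2^2 .
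$$
Write $V,V',V''$ for the value and the derivatives of $V(\varepsilon)$ at $0$, and put $X=V'-\sigma\Delta V$. All these functions are Hermitian-valued. As $\Delta$ is symmetric,
$$
\Phi'=2\langle X,V\rangle,\qquad\Phi''=4\|X\|_2^2+2\big(\langle V'',V\rangle-\|V'\|_2^2\big).
$$
By the Cauchy--Schwarz inequality, $4\|X\|_2^2\ge\Phi'^2/\Phi$. It remains to estimate the last bracket.

The sum of the two arguments of $U$ in $V(\varepsilon)$ does not depend on $\varepsilon$. So (\ref{poon}) gives
$$
V(\varepsilon)=\sum_{m\ge0}e^{m\,b(\varepsilon)}\,W_m,\qquad b(\varepsilon)=\log\frac{e^{2(s-\varepsilon)}-1}{e^{2s}-1},
$$
with positive semidefinite functions $W_m$ independent of $\varepsilon$. At $\varepsilon=0$ we have $b=0$ and
$$
b'=-\frac2{1-e^{-2s}}<0,\qquad b''=\frac{2\,b'}{e^{2s}-1}.
$$
The numbers $w_{mj}=\tau(W_mW_j)$ are non-negative and symmetric in $m,j$. Therefore
$$
\langle V',V\rangle=b'\sum_{m,j}m\,w_{mj}\le0,
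$$
and
$$
\langle V'',V\rangle-\|V'\|_2^2=\frac{b'^2}2\sum_{m,j}(m-j)^2w_{mj}+\frac2{e^{2s}-1}\langle V',V\rangle\ge\frac1s\,\langle V',V\rangle .
$$
Finally, $\Phi'=2\langle V',V\rangle-2\sigma\cE(V)\le2\langle V',V\rangle\le0$. Altogether, $\Phi''\ge\Phi'^2/\Phi+\Phi'/s$, which is the claim.
\end{proof}

Now let $f\in\cT_k$ with $\|f\|_4=1$, and take $\kappa=\ell(k)$. Then $\Phi(0)=1$. Put $H=-\log\Phi$. By Lemma \ref{apriori}(i),
$$
\Phi(5)\le\|P_5f\|_4^4\le e^{-4k},\qquad\text{so}\qquad H(5)\ge4k .
$$
By Lemma \ref{convex}, the function $t^{-1/\kappa}H'(t)$ is non-negative and non-increasing. Hence, for $y>0$,
$$
H'(y/k)\ge k^{-1/\kappa}H'(y)\ge e^{-1}H'(y).
$$
Integrating over $y\in(0,5)$ gives $kH(5/k)\ge4k/e$. In particular $H(5/k)>1$.

Put $t_0=5(1+\kappa)/k$. Keeping only the term $S=\emptyset$ in (\ref{poon}), we get $0\le|P_{t_0}f|^2\le U(5/k,5\kappa/k)$. Thus
$$
\|P_{t_0}f\|_4^4\le\Phi(5/k)\le e^{-1}<(4/5)^4 .
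$$
Since $t_0\le10\,\ell(k)/k$, Lemma \ref{decay} with $\mu=\delta_{t_0}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{main3}}\label{proof3}

In case (i) we assume that $f$ is Hermitian-valued. In case (ii) we assume that $f$ is real, at the cost of a factor $2$. Choose an integer $m\ge1$ with $|p-2m|=\delta_p$, and put $q=p/m$. Then $q>1$ and $|1-2/q|=\delta_p/p$. Let $\gamma\ge1$ be the exponent of $d$ in the statement. By Lemma \ref{apriori}(ii) in case (i), and by (\ref{EI}) in case (ii),
\begin{equation}\label{nearTwo}
\|\Delta G\|_q\le C_p\,d^\gamma\,\|G\|_q,\qquad G\in\cP_{md}.
\end{equation}

Let $h=\Delta f\in\cP_d$. We may assume that $\|h\|_p=1$. Set
$$
F=|h|^{p/2},\qquad v=h\sg{p/2-1},
$$
so that $hv=F$ and $\|F\|_2=\|v\|_r=1$. The function $G=h^m$ is Hermitian-valued and belongs to $\cP_{md}$. It satisfies $\|G\|_q=1$ and $|G|^{q/2}=F$. By (\ref{ampl}) and (\ref{nearTwo}),
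$$
\cE(F)\le C_p\,d^\gamma .
$$
So there is an integer $D$, with $d\le D\le C_p'\,d^\gamma$, such that $\|F-\Pi_DF\|_2^2\le1/2$. Put $u=\Pi_DF$. Then $1/2\le\|u\|_2^2\le1$.

Take $K=\lceil C_1D\,\ell(D)^2\rceil$, where the absolute constant $C_1$ is so large that $K\ge2D$ and $D\le c_0K/\ell(K)^2$. Since $d\le K/2$, we have $h=\chi_K(\Delta)f$. By Proposition \ref{key},
$$
\tfrac12\le\|u\|_2^2=\langle h,uv\rangle=\big\langle f,\chi_K(\Delta)(uv)\big\rangle\le CK\,\|f\|_p .
$$
This means that $\|\Delta f\|_p\le2CK\|f\|_p$. As $K\le C_p\,d^\gamma\ell(d)^2$, the theorem follows. \qed

\section{Application to subordinated semigroups}\label{subord}

Let $g\not\equiv0$ be a Bernstein function with $g(0)=0$. Recall from \cite{SSV} that
$$
g(x)=bx+\int_0^\infty(1-e^{-sx})\,d\nu(s),\qquad e^{-tg(x)}=\int_{[0,\infty)}e^{-sx}\,d\nu_t(s),
$$
where $b\ge0$, $\nu$ is a positive measure and the $\nu_t$ are probability measures. An exponential decay estimate passes to $g(\Delta)$ by integration against $\nu_t$, as in Gentil and Maheux \cite[Section 6]{GM}.

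\begin{corollary}\label{cor}
Let $2<p<\infty$.
\begin{enumerate}
\item Let $\lambda$ be the rate in Theorem \ref{main1}, or in Theorem \ref{main2} if $p=4$. For $f\in\cT_k$ and $t\ge0$,
$$
\|e^{-tg(\Delta)}f\|_p\le e^{-tg(\lambda)}\|f\|_p,\qquad\|g(\Delta)f\|_p\ge g(\lambda)\|f\|_p .
$$
\item Let $\Lambda$ be the constant multiplying $\|f\|_p$ in Theorem \ref{main3}. For $f\in\cP_d$,
$$
\|g(\Delta)f\|_p\le3\,g(\Lambda)\|f\|_p .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We have $e^{-tg(\Delta)}f=\int P_sf\,d\nu_t(s)$, so the first inequality follows from (\ref{hs}). The second follows from the first and from $f=\int_0^\infty e^{-tg(\Delta)}g(\Delta)f\,dt$.

(ii) For $f\in\cP_d$ and $s\ge0$,
$$
\|f-P_sf\|_p\le\min(2,s\Lambda)\,\|f\|_p\le3\,(1-e^{-s\Lambda})\,\|f\|_p .
$$
Insert this in $g(\Delta)f=b\Delta f+\int(f-P_sf)\,d\nu(s)$.
\end{proof}

For instance, $\|\Delta^\alpha f\|_p\ge c_p\,k^\alpha\ell(k)^{-2\alpha}\|f\|_p$ on $\cT_k$ for $0<\alpha\le1$. For $g(x)=\log(1+x)$ we get $\|\log(I+\Delta)f\|_p\ge(1-o(1))\log k\,\|f\|_p$ on $\cT_k$ as $k\to\infty$. Here the leading term is optimal.

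\section{Examples of settings}\label{examples}

\subsection{Qubits}

Write $A\in M_2(\C)^{\otimes n}$ in the Pauli basis as $A=\sum_s\hat A(s)\sigma_s$. Let $|s|$ be the number of factors of $\sigma_s$ that differ from the identity. The depolarizing semigroup is $e^{-tL}$, where $L\sigma_s=|s|\sigma_s$.

For $x=\big((-1)^{a_j},(-1)^{b_j},(-1)^{c_j}\big)_{j\le n}\in\{-1,1\}^{3n}$, put
$$
Q_x=\bigotimes_{j=1}^nX^{a_j}Y^{b_j}Z^{c_j},\qquad f_A(x)=Q_xAQ_x^* .
$$
Each of the Pauli matrices $X,Y,Z$ anticommutes with the other two. So $f_{\sigma_s}$ is $\sigma_s$ times a Walsh function of degree $2|s|$. It follows that $\Delta f_A=2f_{LA}$. Moreover, $\|f_A\|_p$ is the normalized Schatten norm $\|A\|_p$. For $2<p<\infty$ we obtain the following.
\begin{enumerate}
\item If $\hat A(s)=0$ whenever $|s|<k$, then
$$
\|e^{-tL}A\|_p\le\exp\big(-c_p\,tk/\ell(k)^2\big)\,\|A\|_p,\qquad t\ge0 .
$$
For $p=4$, $\ell(k)^2$ can be replaced by $\ell(k)$.
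\item If $\hat A(s)=0$ whenever $|s|>d$, then $\|LA\|_p\le C_p\,d^{\,1+\delta_p/p}\ell(d)^2\|A\|_p$.
\end{enumerate}
Diagonal matrices contain the scalar cube. So by \cite{HI}, the linear rate fails in this setting for $1<p<2$.

\subsection{Clifford algebras}

Let $\gamma_1,\dots,\gamma_n$ be anticommuting Hermitian unitary matrices such that every ordered product $\gamma_I$ with $I\ne\emptyset$ has trace zero. The number operator is $\mathcal N\gamma_I=|I|\gamma_I$. For each $x\in\Omega$, the map $\gamma_j\mapsto x_j\gamma_j$ extends to a trace-preserving $*$-automorphism of the algebra generated by the $\gamma_j$. Hence
$$
\sum_Ia_I\gamma_I\ \longmapsto\ \sum_Ia_I\,x_I\,\gamma_I
$$
is isometric for every $p$, and it intertwines $\mathcal N$ with $\Delta$. Theorems \ref{main1}, \ref{main2} and \ref{main3}(i), and Corollary \ref{cor}, thus hold for the fermionic Ornstein--Uhlenbeck semigroup $e^{-t\mathcal N}$ with the same constants.

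\subsection{Scalar functions}

The table compares the exponents of $d$ in the two scalar Bernstein--Markov inequalities, rounded to two decimals.
$$
\begin{array}{l|ccccc}
p&3&3.5&5&9&p\to\infty\\\hline
\text{inequality (\ref{EI})}&1.22&1.28&1.41&1.57&2\\
\text{Theorem \ref{main3}(ii)}&1.22&1.09&1.13&1.07&1
\end{array}
$$
The exponent in Theorem \ref{main3}(ii) is largest at $p=3$. So $\|\Delta f\|_p\le C_p\,d^{1.22}\|f\|_p$ for all scalar $f\in\cP_d$ and all $2\le p<\infty$. Our argument does not decide whether the exponent can be lowered to $1$ when $p$ is not an even integer.

\begin{thebibliography}{C-C-L-Z}

\bibitem[C-C-L-Z]{CCLZ} Chen F., Chewi S., Lu J. and Zhang M.S.: {\em Sharp Gaussian divergence and Bernstein--Markov inequalities}. arXiv:2609.32851.

\bibitem[Co]{Co} Cortooms B.: {\em Almost linear heat smoothing on the Hamming cube for exponents at least two}. Preprint (2026), as quoted in \cite{HI}.

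\bibitem[E-I]{EI} Eskenazis A. and Ivanisvili P.: {\em Polynomial inequalities on the Hamming cube}. Probab. Theory Related Fields 178 (2020), 235--287.

\bibitem[G-M]{GM} Gentil I. and Maheux P.: {\em Super-Poincar\'e and Nash-type inequalities for subordinated semigroups}. Semigroup Forum 90 (2015), 660--693.

\bibitem[Gr]{Gr} Gross L.: {\em Hypercontractivity and logarithmic Sobolev inequalities for the Clifford--Dirichlet form}. Duke Math. J. 42 (1975), 383--396.

\bibitem[H-I]{HI} Heilman S. and Ivanisvili P.: {\em A counterexample to Mendel--Naor heat smoothing for $1<p<2$}. arXiv:2612.36345.

\bibitem[H-M-O]{HMO} Heilman S., Mossel E. and Oleszkiewicz K.: {\em Strong contraction and influences in tail spaces}. Trans. Amer. Math. Soc. 369 (2017), 4843--4863.

\bibitem[In]{In} Ingham A.E.: {\em A note on Fourier transforms}. J. London Math. Soc. 9 (1934), 29--32.

\bibitem[I-N]{IN} Ivanisvili P. and Nazarov F.: {\em On Weissler's conjecture on the Hamming cube I}. Int. Math. Res. Not. 2022, no. 9, 6991--7020.

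\bibitem[Ko]{Ko} Kosov E.: {\em Dimension-free Markov--Bernstein inequalities for product measures}. arXiv:2606.13575.

\bibitem[M-N]{MN} Mendel M. and Naor A.: {\em Nonlinear spectral calculus and super-expanders}. Publ. Math. IH\'ES 119 (2014), 1--95.

\bibitem[P-X]{PX} Pisier G. and Xu Q.: {\em Non-commutative $L^p$-spaces}. Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem[Po]{Po} Poon C.-C.: {\em Unique continuation for parabolic equations}. Comm. Partial Differential Equations 21 (1996), 521--539.

\bibitem[S-S-V]{SSV} Schilling R.L., Song R. and Vondra\v cek Z.: {\em Bernstein Functions. Theory and Applications}. de Gruyter, Berlin, 2010.

\bibitem[St]{St} Stein E.M.: {\em Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
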